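\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[The Weyl law for self-affine measures]{The Weyl law for Kre\u{\i}n-Feller operators of self-affine measures on Lalley-Gatzouras sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-affine measure on a Lalley-Gatzouras sponge in $\R^d$, $d\geq2$. We study the eigenvalue problem $-\Delta u=\lambda u\mu$ whenever $H^1$ embeds compactly into $L^2(\mu)$. We prove that the counting function has exact order $\lambda^q$ for an explicit $q$, and that the normalized heat trace is asymptotically quasi-periodic. The Weyl law $N(\lambda)\sim c\lambda^q$ holds unless the weights satisfy an explicit arithmetic relation. The exceptional weights form a null set, and the law does fail on some Bedford-McMullen carpets. The proof rests on an auxiliary coding space, a renewal theorem with $d$ time parameters, and a Dirichlet-Neumann comparison which needs no gaps between the cylinders.
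\end{abstract}

\maketitle

\section{Introduction}
A fractal drum is a membrane whose mass is carried by a fractal. Its frequencies are described by the Kre\u{\i}n-Feller operator of the mass distribution. We refer to \cite{HLN,KN,T97} for the foundations of the subject. In this paper the mass is self-affine, and we ask whether the frequencies obey an analogue of Weyl's law.

\subsection{The counting function and its asymptotics}
Let $d\geq2$, let $\mu$ be a Borel probability measure on $Q_0:=[0,1]^d$, and let $\Omega\supset Q_0$ be a bounded Lipschitz domain. Suppose that restriction of smooth functions extends to a compact map $H^1(\Omega)\to L^2(\mu)$. Then the form $\int_\Omega|\nabla u|^2dx$ defines Dirichlet and Neumann Kre\u{\i}n-Feller operators in $L^2(\mu)$. Denote their eigenvalues by $(\lambda_n^B)_{n\geq1}$, $B\in\{D,N\}$, and put
\[
N^B(\lambda):=\#\{n:\lambda^B_n<\lambda\}.
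\]
By the min-max principle, $N^B(\lambda)$ is the largest dimension of a linear space of Lipschitz functions on $\Omega$, compactly supported if $B=D$, whose non-zero elements satisfy $\int_\Omega|\nabla u|^2dx<\lambda\int u^2d\mu$. The usual sufficient condition for compactness (cf.\ \cite{HLN,KN}) is
\begin{equation}\label{F}
\mu(B(x,r))\leq Cr^{d-2+\gamma}\quad(x\in\R^d,\ r>0)\quad\text{for some }C,\gamma>0.
\end{equation}

There are three questions of increasing precision. One may ask for the \emph{spectral dimension} $q=\lim\log N^B(\lambda)/\log\lambda$, for the \emph{exact order} $N^B(\lambda)\asymp\lambda^q$, and for the \emph{Weyl law} $N^B(\lambda)\sim c\lambda^q$ with $0<c<\infty$.

\subsection{Some known results on the spectral problem}
For self-similar measures on the line, Solomyak and Verbitsky \cite{SV} found the asymptotics by renewal theory. In higher dimensions, Naimark and Solomyak \cite{NS} obtained the exact order for self-similar measures under the open set condition. Recently Endo \cite{E} proved the Weyl law for non-arithmetic self-similar measures whose support is compactly contained in the open set. The exact order is also known for Ahlfors regular measures \cite{T97}, and asymptotic formulas are available for measures on Lipschitz surfaces \cite{R,RT}. For general measures, Kesseb\"ohmer and Niemann \cite{KN} identified the upper spectral dimension with the zero of a partition function and gave conditions for the spectral dimension to exist.

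Drums carried by self-affine carpets were considered by Triebel \cite{T97} and by Farkas and Triebel \cite{FT}, who gave upper and lower eigenvalue estimates. In the plane, the order $N^D(\lambda)\asymp\lambda$ is known for a class of doubling measures \cite{T01}. As far as we know, the Weyl law has remained open for genuinely self-affine fractal measures, even on Bedford-McMullen carpets, and so has the exact order for general self-affine measures on sponges. We answer both questions for Lalley-Gatzouras sponges.

\subsection{Lalley-Gatzouras sponges}
Let $G$ be a finite set indexing distinct maps
\[
f_i(x)=(a_{i,k}x_k+c_{i,k})_{k=1}^d,\qquad i\in G,
\]
with attractor $E$. For $1\leq k\leq d$, let $G_k$ be the set of distinct maps of $\R^k$ which the $f_i$ induce on the first $k$ coordinates. We regard $G_1,\ldots,G_d=G$ as disjoint alphabets, with natural projections $\pi_k:G_m\to G_k$ for $m\geq k$. We assume:
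\begin{enumerate}
\item[(A1)] $1>a_{i,1}>\cdots>a_{i,d}>0$ and $f_i(Q_0)\subset Q_0$ for all $i\in G$;
\item[(A2)] for each $k$, the images of $(0,1)^k$ under the maps in $G_k$ are pairwise disjoint;
\item[(A3)] $E$ lies in no hyperplane $\{x_k={\rm const}\}$.
\end{enumerate}
Then $E$ is a \emph{Lalley-Gatzouras sponge} (cf.\ \cite{DS}); for $d=2$ it is one of the carpets of \cite{LG}. Given a positive probability vector $(p_i)_{i\in G}$, let $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$ be the self-affine measure. For $j\in G_k$, set $p_j:=\sum_{\pi_ki=j}p_i$. For $s\geq0$, define $\beta_1(s),\ldots,\beta_d(s)$ successively by
\begin{equation}\label{beta}
\sum_{j\in G_k}p_j^s\prod_{m=1}^ka_{j,m}^{\beta_m(s)}=1,\qquad1\leq k\leq d.
\end{equation}
These equations come from the formulas for the $L^q$-spectrum in \cite{FW,Ko}.

Our starting point is the work of Zhu \cite{Z} on the quantization error for Lalley-Gatzouras carpets. There the two blocks of the code of an approximate square are treated as prefixes of two separate sequences. The resulting auxiliary space does not respect geometric inclusion, but energies are almost multiplicative on it, and it carries a measure comparable to a power of the energy. We take over this idea, together with the device of changing a few letters of a code at bounded cost. For us the auxiliary measure is an explicit product, which permits limit theorems as well as two-sided bounds.

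\subsection{Some notations}
For a word $\rho$, let $|\rho|$ be its length, and let $p_\rho$ and $a_{\rho,k}$ be the products over its letters. Let $\Phi^*:=G_1^*\times\cdots\times G_d^*$, where empty words are allowed. Concatenation and prefixes in $\Phi^*$ are understood componentwise. For $\sigma=(\sigma_1,\ldots,\sigma_d)\in\Phi^*$, put
\[
p(\sigma):=\prod_kp_{\sigma_k},\quad\ell_k(\sigma):=\prod_{m\geq k}a_{\sigma_m,k},\quad\ell(\sigma):=\ell_d(\sigma),\quad\En(\sigma):=p(\sigma)\ell(\sigma)^{2-d}.
\]
We call $\En(\sigma)$ the \emph{energy} of $\sigma$. Further, let
\[
z_k(\sigma):=\log\frac{\ell_{k+1}(\sigma)}{\ell_k(\sigma)}\ \ (k<d),\quad y(\sigma):=-\log\En(\sigma),\quad v:=(z_1,\ldots,z_{d-1},y)=(z,y).
\]
Then $v:\Phi^*\to\R^d$ is additive under concatenation. A letter of $G_k$ is viewed as an element of $\Phi^*$ whose other components are empty. The \emph{frequency group} is
\[
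\mathcal F:=\Big\{\eta\in\R:\ \exists\,\zeta\in\R^{d-1}\text{ with }\zeta\cdot z(j)+\eta\,y(j)\in2\pi\mathbb Z\text{ for all }j\in\bigcup_kG_k\Big\}.
\]
Let $AP(\mathcal F)$ be the set of uniform limits on $\R$ of linear combinations of the functions $e^{i\eta t}$, $\eta\in\mathcal F$.

For $\sigma\in\Phi^*$, write $L_k:=|\sigma_k|+\cdots+|\sigma_d|$ and $L_{d+1}:=0$. A sequence $\omega\in G^{\N}$ is \emph{compatible} with $\sigma$ if $\pi_k(\omega_{L_{k+1}+1}\cdots\omega_{L_k})=\sigma_k$ for all $k$. Let $F_\sigma$ be the box whose $k$th side is the $k$th side of $f_{\omega_1}\circ\cdots\circ f_{\omega_{L_k}}(Q_0)$. It does not depend on the compatible sequence, its side lengths are $\ell_k(\sigma)$, and $\mu(F_\sigma)\geq p(\sigma)$.

Fix $\theta\in[-1,0]^{d-1}$. Let $\Psi_n$ consist of those $\sigma$ with $|\sigma_d|=n$ such that, for each $k<d$, the inequality $z_k(\sigma)\geq\theta_k$ holds but fails when $\sigma_k$ is replaced by a proper prefix. For $\sigma\in\Psi_n$, we call $F_\sigma$ an \emph{approximate cube of order $n$}, or just a \emph{cube}, and identify it with $\sigma$. The only cube of order $0$ is $Q_0$. In Section 4 we shall average over $\theta$. The positive constants $c,C$, and those implied by $\asymp$, may change from line to line but never depend on $\theta$.

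\subsection{Statement of the main results}
Compared with the self-similar case, there are two main obstacles.
\begin{enumerate}
\item[(i)] The Dirichlet integral is not preserved by the maps $f_i$. The rescaled pieces of $\mu$ in approximate cubes form an infinite family, so the counting function satisfies no finite system of renewal equations. We use a renewal theorem for a sum of $d$ random walks, each with its own time.
\item[(ii)] The cubes may touch and $\mu$ need not be doubling. For $d\geq3$, the energy may even increase along long chains of nested cubes. We show that the cubes causing these problems are rare.
\end{enumerate}

\begin{theorem}\label{main}
Let $\mu$ be a self-affine measure on a Lalley-Gatzouras sponge in $\R^d$ satisfying \eqref{F}. There is a unique $q\geq1$ with
\begin{equation}\label{q}
\beta_1(q)+\cdots+\beta_d(q)+(d-2)q=0.
\end{equation}
For $B\in\{D,N\}$, the following hold as $\lambda\to\infty$.
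\begin{enumerate}
\item $N^B(\lambda)\asymp\lambda^q$.
\item There is a function $W\in AP(\mathcal F)$ with $\inf W>0$, independent of $\Omega$ and $B$, such that
\[
\sum_ne^{-\lambda^B_n/\lambda}=\lambda^q\big(W(\log\lambda)+o(1)\big).
\]
\item If $\mathcal F=\{0\}$, then $W$ is constant and $N^B(\lambda)\sim W\lambda^q/\Gamma(q+1)$.
\end{enumerate}
\end{theorem}

The next result shows that \eqref{F} is necessary, and that the arithmetic hypothesis in (3) is generic but cannot be omitted.

\begin{proposition}\label{main2}
\begin{enumerate}
\item For self-affine measures on Lalley-Gatzouras sponges, \eqref{F} is equivalent to the compactness of $H^1_0(\Omega)\to L^2(\mu)$, and to that of $H^1(\Omega)\to L^2(\mu)$. It always holds if $d=2$.
\item For each sponge, $\mathcal F=\{0\}$ for Lebesgue almost every probability vector.
\item There is a Bedford-McMullen carpet with multiplicatively independent bases such that, for equal weights, $N^B(\lambda)/\lambda$ does not converge.
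\end{enumerate}
\end{proposition}

\begin{remark}
(1) For $d=2$ we have $q=1$. (2) If all $f_i$ have the same linear part, then $\mathcal F=\{0\}$ as soon as the numbers $\log(p_j/p_{j'})$, with $j,j'$ in a common alphabet, generate a dense subgroup of $\R$. (3) We do not obtain a closed formula for $W$, and we do not claim that $W$ is non-constant whenever $\mathcal F\neq\{0\}$.
\end{remark}

The proof has three steps. In Section 2 we express the counting function through an anti-chain of cubes, up to errors given by numbers of cubes. In Section 3 we estimate these numbers by means of the auxiliary measure and prove the renewal theorem. In Section 4 we approximate the counting function by sums of local terms, to which the renewal theorem applies.

\section{Characterizations of the counting function}

\subsection{Some basic facts}
By (A1), a letter $j\in G_m$ satisfies
\begin{equation}\label{sign}
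z_k(j)<0\ \ (k<m),\qquad z_k(j)>0\ \ (k=m),\qquad z_k(j)=0\ \ (k>m).
\end{equation}

\begin{lemma}\label{prefix}
Let $\sigma,\sigma'\in\Phi^*$ be such that, for each $k$, one of $\sigma_k,\sigma'_k$ is a prefix of the other. Put $\Delta_k:=|\sigma_k'|-|\sigma_k|$. If $\Delta_d\geq0$ and $|z(\sigma')-z(\sigma)|\leq b$, then
\[
-C_b\leq\Delta_k\leq C_b(1+\Delta_d),\qquad1\leq k\leq d.
\]
\end{lemma}
\begin{proof}
By \eqref{sign}, the $k$th component contributes to $z_k(\sigma')-z_k(\sigma)$ a term of modulus $\asymp|\Delta_k|$ with the sign of $\Delta_k$. For $m>k$, the $m$th component contributes a term of modulus $\asymp|\Delta_m|$ with the sign of $-\Delta_m$. The others contribute nothing. Both bounds follow by downward induction on $k$.
\end{proof}

Each $\omega\in G^\N$ is compatible with exactly one $\sigma\in\Psi_n$. We denote this cube by $Q_n(\omega)$, and its numbers $L_k$ by $L_k(n)$. Thus $L_d(n)=n$, and $L_k(n)$ is the least $L\geq L_{k+1}(n)$ with
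\begin{equation}\label{stop}
a_{\omega|L,k}\leq e^{-\theta_k}a_{\omega|L_{k+1}(n),k+1}.
\end{equation}

\begin{lemma}\label{tree}
\begin{enumerate}
\item For $\sigma\in\Psi_n$ we have $|z(\sigma)|\leq C$ and $|\sigma_k|\geq cn-C$. Each $L_k(n)$ is non-decreasing in $n$, and $cj-C\leq L_k(n+j)-L_k(n)\leq Cj$.
\item Cubes of the same order have disjoint interiors. Every cube satisfies $\mu(F_\sigma)=p(\sigma)$ and $\mu(\partial F_\sigma)=0$.
\item The cubes form a tree under inclusion. Each cube $Q$ has at most $C$ children, and each child $P$ satisfies $\ell(P)\asymp\ell(Q)$ and $\En(P)\asymp\En(Q)$.
\item If $P\subset Q$ are cubes and $P\cap\partial Q=\emptyset$, then ${\rm dist}(P,\partial Q)\geq c\,\ell(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Minimality of $\sigma_k$ and \eqref{sign} give $-1\leq z_k(\sigma)\leq C$. For $k<d$, the word $\sigma_d$ contributes at most $-cn$ to $z_k(\sigma)$, and only $\sigma_k$ contributes positively. Hence $|\sigma_k|\geq cn-C$. Monotonicity follows from \eqref{stop} by downward induction. The last estimate holds because all sides of a cube $Q$ are comparable to $\ell(Q)$.

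(2) Suppose that the interiors of $Q_n(\omega)$ and $Q_n(\omega')$ meet. Project them to the first $k$ coordinates. By (A2), one of the words $\pi_k(\omega|L_k(n))$, $\pi_k(\omega'|L'_k(n))$ is a prefix of the other. By \eqref{stop} and downward induction, they are equal for all $k$, so the cubes coincide. By (A3), for each $k$ some letter has $c_{i,k}>0$ and some letter has $c_{i,k}+a_{i,k}<1$. Hence almost every $\omega$, for the Bernoulli measure with weights $p_i$, codes an interior point of $Q_n(\omega)$. This gives the assertions on $\mu$.

(3) The words $\pi_k(\omega|L_k(n+1))$, $1\leq k\leq d$, determine $Q_n(\omega)$, and $Q_{n+1}(\omega)\subset Q_n(\omega)$. By (1), passing to a child prescribes further information at boundedly many positions of $\omega$. So it changes or adds boundedly many factors in $p(\sigma)$.

(4) The gap between the left endpoints of the $k$th sides is a sum of terms $a_{\omega|(i-1),k}\,c_{\omega_i,k}$ with $i\leq L_k(P)$. Every non-zero term is at least $c\,\ell_k(P)$. The right endpoints are treated in the same way.
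\end{proof}

\subsection{Characterizations for the counting function}
From now on we assume \eqref{F}, except in the proof of Proposition \ref{main2}. Since $p(\sigma)\leq\mu(F_\sigma)$, we have
\begin{equation}\label{frost}
\En(\sigma)\leq Ce^{C|z(\sigma)|}\ell(\sigma)^\gamma,\qquad\sigma\in\Phi^*.
\end{equation}
Let $\ch_j(Q)$ be the set of descendants of $Q$ lying $j$ orders below it. Define
\[
M_j(Q):=\max_{P\in\ch_j(Q)}\En(P),\qquad\En^*(Q):=\sup_{j\geq0}\,(1+j)^4M_j(Q).
\]
A supremum over descendants was used in \cite{KN}; the weight $(1+j)^4$ will allow us to avoid any loss in the exponent. The function $\En^*$ is monotone under inclusion, and $\En^*(Q)\leq C\ell(Q)^\gamma$ by \eqref{frost}. Therefore
\[
\mathcal K_t:=\{Q:\En^*(Q)>e^{-t}\}
\]
is finite and contains the ancestors of its members. Let $\Lambda_t$ be the set of maximal cubes not in $\mathcal K_t$. These cubes are non-overlapping and cover $E$, and $\#\Lambda_t\leq1+C\,\#\mathcal K_t$.

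Write $u_P$ for the Lebesgue mean of $u$ over $P$. Given $Q$, let $\Pi_ju$ equal $u_P$ on each $P\in\ch_j(Q)$.

\begin{lemma}\label{trace}
For every cube $Q$, every Lipschitz function $u$ on $Q$ and every $j\geq0$,
\[
\|u-\Pi_ju\|_{L^2(\mu|_Q)}\leq\frac{C_0\,\En^*(Q)^{1/2}}{1+j}\,\|\nabla u\|_{L^2(Q)}.
\]
\end{lemma}
\begin{proof}
If $P'$ is a child of $P$, the Poincar\'e inequality on the box $P$ gives $|u_{P'}-u_P|^2\leq C\ell(P)^{2-d}\int_P|\nabla u|^2$. Hence
\[
\|\Pi_{i+1}u-\Pi_iu\|^2_{L^2(\mu|_Q)}\leq CM_i(Q)\int_Q|\nabla u|^2\leq\frac{C\En^*(Q)}{(1+i)^4}\int_Q|\nabla u|^2 .
\]
Take square roots, sum over $i\geq j$, and use that $\Pi_iu\to u$ in $L^2(\mu|_Q)$.
\end{proof}

Let $D(Q,t)$ be the largest dimension of a space of Lipschitz functions with compact support in the interior of $Q$ whose non-zero elements satisfy
\begin{equation}\label{form}
\int_Q|\nabla u|^2dx<e^t\int_Qu^2d\mu.
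\end{equation}
Put $D_0(t):=D(Q_0,t)$. Define $N_0(t)$ in the same way on $Q_0$, without the support condition. Extension by zero and restriction give
\begin{equation}\label{bracket}
\sum_{Q\in\mathcal A}D(Q,t)\leq D_0(t)\leq N^B(e^t)\leq N_0(t)
\end{equation}
for every family $\mathcal A$ of non-overlapping cubes.

Call a cube \emph{$h$-exposed} if its order is at least $h$ and it meets the boundary of its ancestor $h$ orders above. Let $\mathcal X_{t,h}$ be the set of $h$-exposed cubes in $\mathcal K_t$. Part (1) of the next proposition is the classical argument of Birman and Solomyak \cite{BS}. A comparison at a slightly shifted spectral parameter, as in part (2), was obtained by other means in \cite{E} for separated self-similar measures.

\begin{proposition}\label{char}
\begin{enumerate}
\item $N_0(t)\leq\#\Lambda_{t+C}$.
\item For each $\epsilon>0$ there are $b,C_\epsilon>0$ such that, for all $t,K\in\R$ and $h\geq1$,
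\[
N_0(t-\epsilon)\leq\sum_{A\in\Lambda_{t-K}}D(A,t)+C_\epsilon\big(C^h\,\#\Lambda_{t-K}+\#\mathcal X_{t+b,h}\big).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose $e^C\geq C_0^2$ and $u_A=0$ for all $A\in\Lambda_{t+C}$. Lemma \ref{trace} with $j=0$ gives $e^t\int u^2d\mu\leq\int_{Q_0}|\nabla u|^2$. So $N_0(t)$ is at most the number of these linear conditions.

(2) For $A\in\Lambda_{t-K}$, let $\mathcal T_A$ consist of $A$ and all cubes $P\subset A$ in $\mathcal K_{t+b}$ which meet $\partial A$. A member of $\mathcal T_A$ at least $h$ orders below $A$ is $h$-exposed. Hence
\[
T:=\sum_A\#\mathcal T_A\leq C^h\,\#\Lambda_{t-K}+\#\mathcal X_{t+b,h}.
\]
Consider the children of members of $\mathcal T_A$ which are not themselves in $\mathcal T_A$. They are non-overlapping and carry all the mass of $A$. Their total number, over all $A$, is at most $CT$. We call such a child $P$ \emph{outer} if it meets $\partial A$, and \emph{inner} otherwise. An outer cube satisfies $\En^*(P)\leq e^{-t-b}$.

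The parent of an inner cube $P$ meets $\partial A$, so ${\rm dist}(P,\partial A)\asymp\ell(P)$ by Lemma \ref{tree}(4). Move the faces of $P$ outwards by a small fixed multiple of $\ell(P)$. This gives a box $P^+\subset A$ all of whose points have distance $\asymp\ell(P)$ from $\partial A$. The boxes $P^+$ have bounded overlap, since those containing a given point come from non-overlapping cubes of comparable size. Choose Lipschitz functions $0\leq\chi_P\leq1$, supported in $P^+$ and equal to $1$ on $P$, with $|\nabla\chi_P|\leq C/\ell(P)$. Let $\chi_A$ be their maximum over the inner cubes of $A$, or zero if there are none. Then
\[
|\nabla\chi_A|^2\leq C\sum_{P\text{ inner}}\ell(P)^{-2}1_{P^+}\quad\text{a.e.}
\]

Let $m$ be a positive integer. Impose the following linear conditions on a Lipschitz function $u$ on $Q_0$, for every $A$.
\begin{enumerate}
\item[(a)] $u_P=0$ for every outer cube $P$.
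\item[(b)] For every inner cube $P$, the mean of $u$ vanishes on each of the $m^d$ congruent boxes obtained by dividing the sides of $P^+$ into $m$ equal parts.
\item[(c)] $\chi_Au$ is orthogonal, for the form $\int_A|\nabla\cdot|^2dx-e^t\int_A(\cdot)^2d\mu$, to a fixed space realizing $D(A,t)$.
\end{enumerate}
There are at most $Cm^dT+\sum_AD(A,t)$ conditions. By (b) and the Poincar\'e inequality, $\|u\nabla\chi_A\|_{L^2(A)}\leq Cm^{-1}\|\nabla u\|_{L^2(A)}$. By (c) and the maximality of the chosen space, $e^t\int(\chi_Au)^2d\mu\leq\int_A|\nabla(\chi_Au)|^2$. Using (a) and Lemma \ref{trace} on the outer cubes, we get
\[
e^t\int_Au^2d\mu\leq\big(C_0^2e^{-b}+(1+C/m)^2\big)\int_A|\nabla u|^2.
\]
Choose $b$ and $m$ so that the constant is at most $e^\epsilon$, and sum over $A$. Then $e^{t-\epsilon}\int u^2d\mu\leq\int_{Q_0}|\nabla u|^2$. Hence $N_0(t-\epsilon)$ is at most the number of conditions.
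\end{proof}

\section{Auxiliary coding space and auxiliary measures}

\subsection{Auxiliary coding space}
Following \cite[Section 3]{Z}, where $d=2$, we set
\[
\Phi_\infty:=G_1^\N\times\cdots\times G_d^\N,\qquad[\sigma]:=\{\xi\in\Phi_\infty:\sigma\text{ is a prefix of }\xi\}.
\]
By \eqref{sign}, every $\xi\in\Phi_\infty$ has exactly one prefix $\xi(n)$ in $\Psi_n$, and $\xi(n)$ is a prefix of $\xi(n+1)$. In particular, the sets $[\sigma]$, $\sigma\in\Psi_n$, partition $\Phi_\infty$. By Lemma \ref{prefix}, $\xi(n+1)$ has boundedly many more letters than $\xi(n)$. The corresponding boxes in $\R^d$ need not be nested.

\begin{lemma}\label{finite}
For each bounded set $V\subset\R^d$ there is a constant $C_V$ such that, for all $\xi\in\Phi_\infty$ and $x\in\R^d$, at most $C_V$ prefixes $\sigma$ of $\xi$ satisfy $v(\sigma)\in x+V$.
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'$ be two such prefixes with $|\sigma_d|\leq|\sigma'_d|$, and let $\sigma''$ be their longest common prefix. By Lemma \ref{prefix}, $\sigma''$ arises from $\sigma$ by deleting boundedly many letters. So $\sigma'=\sigma''\eta$ with $|v(\eta)|$ bounded. By \eqref{frost}, $|\eta_d|=|\sigma_d'|-|\sigma_d|$ is bounded. By Lemma \ref{prefix} again, $|\sigma'_k|-|\sigma_k|$ is bounded for all $k$.
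\end{proof}

\subsection{Auxiliary measures}
For $s\geq0$, the summands in \eqref{beta} form a probability vector on each $G_k$. Let $\mathbb P_s$ be the product of the corresponding Bernoulli measures. Then
\begin{equation}\label{Ps}
\mathbb P_s([\sigma])=p(\sigma)^s\prod_{k=1}^d\ell_k(\sigma)^{\beta_k(s)},\qquad\sigma\in\Phi^*.
\end{equation}

\begin{lemma}\label{root}
Equation \eqref{q} has a unique solution $q\geq0$, and $q\geq1$.
\end{lemma}
\begin{proof}
The function $\tau(s):=\sum_k\beta_k(s)+(d-2)s$ is continuous, and $\tau(1)=d-2$. By \eqref{Ps}, for each fixed $s$,
\[
\sum_{\sigma\in\Psi_n}\En(\sigma)^s\ell(\sigma)^{\tau(s)}\asymp1\qquad(n\geq0).
\]
Compare these sums for $s<s'$ by means of \eqref{frost}, and let $n\to\infty$. We find $\tau(s')\leq\tau(s)-\gamma(s'-s)$. The lemma follows.
\end{proof}

Put $\mathbb P:=\mathbb P_q$ and $w(\sigma):=\mathbb P([\sigma])$. The weight $w$ is multiplicative. By \eqref{q} and \eqref{Ps}, there is a vector $\beta^*\in\R^{d-1}$ with
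\begin{equation}\label{w}
w(\sigma)=\exp\big(-qy(\sigma)+\beta^*\cdot z(\sigma)\big).
\end{equation}
In particular, $w(Q)\asymp\En(Q)^q$ for cubes. Define
\[
U:=\sum_{\sigma\in\Phi^*}w(\sigma)\,\delta_{v(\sigma)}.
\]
Since $U(x+V)$ is the expected number of prefixes with $v(\sigma)\in x+V$, Lemma \ref{finite} gives
\begin{equation}\label{Ubd}
\sup_xU(x+V)\leq C_V.
\end{equation}

\begin{lemma}\label{count}
For all $t\in\R$ the following hold.
\begin{enumerate}
\item $\#\{Q:\En(Q)>e^{-t}\}\leq Ce^{qt}$. For $t>0$, this number is at least $ce^{qt}$.
\item $\#\{Q:(1+j)^4M_j(Q)>e^{-t}\}\leq C(1+j)^{-2}e^{qt}$ for all $j\geq0$. Hence $\#\mathcal K_t\leq Ce^{qt}$.
\item $\#\mathcal X_{t,h}\leq\delta_he^{qt}$, where $\delta_h\to0$ as $h\to\infty$ and $\delta_h$ does not depend on $t$ or $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{w} and \eqref{Ubd}, at most $Ce^{qt}$ cubes have $y(Q)\in[t-1,t)$. Summing a geometric series gives the upper bound. For each $\xi$, the sequence $y(\xi(n))$ starts at $0$, has bounded increments, and tends to infinity by \eqref{frost}. For $t>0$ it therefore visits $[t-C,t)$. So the cubes with $y(Q)\in[t-C,t)$ have total weight at least $1$, which gives the lower bound.

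(2) Fix an integer $m\geq4q+2$. For bounded $j$, the claim follows from (1). Let $j$ be large, let $Q=Q_n(\omega)$, and let $P=Q_{n+j}(\omega)$ attain $M_j(Q)$. By Lemma \ref{tree}(1), there are at least $cj$ positions $i$ with
\[
\max\{L_1(n),L_2(n+j)\}<i\leq L_1(n+j).
\]
Choose $m$ of them, and at each one replace $\omega_i$ by a letter with a different image in $G_1$. This is possible by (A3). The new sequence $\omega'$ has $Q_n(\omega')=Q$. The cube $P':=Q_{n+j}(\omega')$ has the same components $\sigma_2,\ldots,\sigma_d$ as $P$. By \eqref{stop}, the length of its first component differs from that of $P$ by at most a constant $C_m$. Hence $\En(P')\geq c\,\En(P)$.

If we never choose one of the last $C_m$ positions, different choices give different cubes $P'$. So $\ch_j(Q)$ contains at least $cj^m$ cubes of energy at least $cM_j(Q)$. For fixed $j$ the sets $\ch_j(Q)$ are disjoint. By (1), the number in question is at most $Cj^{-m}(1+j)^{4q}e^{qt}$.

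(3) Let $Q=F_\sigma$ be $h$-exposed. For some $k$, its $k$th side shares an endpoint with the $k$th side of its ancestor $h$ orders above. By Lemma \ref{tree}(1), there is an integer $h'\geq ch-C$, depending only on $h$, such that the last $h'$ letters of $\sigma_k$ all lie in the same one of the sets
\[
\{j\in G_k:c_{j,k}=0\},\qquad\{j\in G_k:c_{j,k}+a_{j,k}=1\}.
\]
Both are proper subsets of $G_k$. So the possible suffixes have total weight at most $C\varrho^h$ for some $\varrho<1$. By \eqref{Ubd} and multiplicativity, the cubes with a given suffix $\eta$ and with $y(Q)$ in a given unit interval have total weight at most $Cw(\eta)$. As in (1), at most $C\varrho^he^{q(t+b)}$ of the $h$-exposed cubes satisfy $\En(Q)>e^{-t-b}$.

Now let $b\geq1$ and $Q\in\mathcal K_t$ with $\En(Q)\leq e^{-t-b}$. Since $(1+j)^4M_j(Q)\leq C^j\En(Q)$, the cube $Q$ is counted in (2) for some $j\geq cb$. There are at most $Ce^{qt}/b$ such cubes. Taking $b=\sqrt h$ completes the proof.
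\end{proof}

Let $H$ be the closed subgroup of $\R^d$ generated by the vectors $v(j)$, $j\in\bigcup_kG_k$, and let $e_d:=(0,\ldots,0,1)$. We use two standard theorems.
\begin{itemize}
\item If $\kappa$ is a probability measure on $\R^d$ and $g=g*\kappa$ is bounded and continuous, then every point of ${\rm supp}\,\kappa$ is a period of $g$ (Choquet-Deny \cite{CD}).
\item If $\Theta:\overline{\mathcal B}\to\R^d$ is Lipschitz on a closed ball, and $f$ is continuous with compact support in a component of $\R^d\setminus\Theta(\partial\mathcal B)$, then $\int_{\mathcal B}f(\Theta)\det D\Theta=\deg\cdot\int f$. Here $\deg$ is the Brouwer degree on that component \cite{FG}.
\end{itemize}
The first is used as in the proof of the classical renewal theorem in \cite[Chapter XI]{Fe}. The second will identify the limiting constant.

\begin{proposition}\label{renewal}
The group $\R^d/H$ is compact. There is a Haar measure $m_H$ on $H$ such that, for every $f\in C_c(\R^d)$,
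\[
\int f(x-te_d)\,dU(x)=\int_Hf(x-te_d)\,dm_H(x)+o(1)\qquad(t\to\infty).
\]
The integral on the right, as a function of $t$, belongs to $AP(\mathcal F)$.
\end{proposition}
\begin{proof}
Let $\kappa_k:=\sum_{j\in G_k}w(j)\delta_{v(j)}$, and let $\mathsf M$ be the matrix whose $k$th column is the mean of $\kappa_k$. For $\xi\in\Phi_\infty$, let $V_k$ be the piecewise linear interpolation of $n\mapsto v(\xi_k|n)$, and put
\[
\Theta_\xi(s):=V_1(s_1)+\cdots+V_d(s_d),\qquad s\in[0,\infty)^d.
\]
By the strong law of large numbers, for $\mathbb P$-almost every $\xi$,
\begin{equation}\label{lln}
\Theta_\xi(s)=\mathsf Ms+o(|s|)\qquad(|s|\to\infty).
\end{equation}

\textbf{Claim 1}: $\mathsf M$ is invertible, and $\mathsf M^{-1}e_d$ has positive entries.

By \eqref{sign}, the kernel of the first $d-1$ rows of $\mathsf M$ is spanned by a vector $s^0$ with positive entries. For typical $\xi$, the prefix $\sigma$ with $|\sigma_k|=\lfloor ns_k^0\rfloor$ has $z(\sigma)=o(n)$. By \eqref{frost}, $y(\sigma)\geq cn$ for large $n$. So $\mathsf Ms^0$ is a positive multiple of $e_d$, which proves the claim.

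It follows that $H$ spans $\R^d$, so $\R^d/H$ is compact. Let $t_n\to\infty$, and choose $h_n\in H$ with $t_ne_d-h_n$ bounded. By \eqref{Ubd}, we may pass to a subsequence along which $t_ne_d-h_n$ converges and $U(h_n+\cdot)$ converges vaguely to a measure $U_\infty$ on $H$. This measure also satisfies \eqref{Ubd}.

\textbf{Claim 2}: $U_\infty$ is invariant under $H$.

The measure $U-U*\kappa_k$ comes from the words $\sigma$ with $\sigma_k$ empty. If such a word has $|z(\sigma)|\leq b$, then $|\sigma_d|\leq C_b$ by \eqref{sign}. By Lemma \ref{prefix}, there are only finitely many such words. Hence $U_\infty=U_\infty*\kappa_k$ for every $k$. Now apply the Choquet-Deny theorem to $g*U_\infty$, for $g\in C_c(\R^d)$.

\textbf{Claim 3}: $U_\infty$ is non-zero and does not depend on the sequence.

Let $X_1,\ldots,X_d$ be independent with laws $\kappa_1,\ldots,\kappa_d$. Define a finite signed measure $\rho$ with compact support by
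\[
\int f\,d\rho:=\mathbb E\Big[\det(X_1,\ldots,X_d)\int_{[0,1]^d}f\Big(\sum_ks_kX_k\Big)ds\Big].
\]
Let $f\in C_c(\R^d)$. Divide $[0,\infty)^d$ into unit cubes, and note that the letters following a fixed prefix are independent of it. This gives
\begin{equation}\label{deg}
\int f(x-h_n)\,d(U*\rho)(x)=\mathbb E\int_{[0,\infty)^d}f(\Theta_\xi(s)-h_n)\det D\Theta_\xi(s)\,ds.
\end{equation}
By Lemma \ref{finite}, the inner integral is bounded uniformly in $\xi$ and $n$.

Fix $\xi$ satisfying \eqref{lln}. Let $\mathcal B_n$ be the ball with centre $t_n\mathsf M^{-1}e_d$ and radius $\delta t_n$. By Claim 1, it lies in the open orthant if $\delta>0$ is small. For large $n$, \eqref{lln} shows that the integrand vanishes outside $\mathcal B_n$. It also shows that, on $\partial\mathcal B_n$, the linear homotopy from $\Theta_\xi$ to $\mathsf M$ avoids the convex hull of $h_n+{\rm supp}\,f$. So the inner integral equals ${\rm sgn}(\det\mathsf M)\int f\,dx$ for large $n$. By dominated convergence in \eqref{deg},
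\[
U_\infty*\rho={\rm sgn}(\det\mathsf M)\cdot{\rm Leb}.
\]
By Claim 2, $U_\infty$ is a multiple of a fixed Haar measure on $H$. The last identity determines the multiple and shows that it is not zero.

Put $m_H:=U_\infty$. Along our subsequence, both integrals in the proposition have the same limit, because $t_ne_d-h_n$ converges and $m_H$ is invariant under $h_n$. This proves the asymptotic relation. Finally, $x'\mapsto\int_Hf(x-x')\,dm_H(x)$ is continuous on $\R^d/H$, so it is a uniform limit of linear combinations of characters of this group. On the line $x'=te_d$, these characters are the functions $e^{i\eta t}$ with $\eta\in\mathcal F$.
\end{proof}

The proof also shows that the annihilator of $H$ is discrete. Hence $\mathcal F$ has at most $d$ generators, and the functions in $AP(\mathcal F)$ are quasi-periodic.

\section{Proofs of Theorem \ref{main} and Proposition \ref{main2}}

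\subsection{Proof of Theorem \ref{main}}
We begin with the exact order.

\begin{lemma}\label{order}
For all large $t$, we have $ce^{qt}\leq D_0(t)\leq N_0(t)\leq Ce^{qt}$.
\end{lemma}
\begin{proof}
The upper bound follows from Proposition \ref{char}(1) and Lemma \ref{count}(2).

By Lemma \ref{count}(1) and (3), we can fix $h$ with the following property. For large $t$, at least $ce^{qt}$ cubes $P$ of order at least $h$ satisfy $\En(P)>e^{-t}$ and are not $h$-exposed. Let $\mathcal S$ be the set of their ancestors $h$ orders above. Then $\#\mathcal S\geq c_1e^{qt}$, and $\En(Q)>c_1e^{-t}$ for $Q\in\mathcal S$, with some $c_1>0$.

Let $Q\in\mathcal S$ come from $P$. By Lemma \ref{tree}(4), there is a Lipschitz function $\chi$, compactly supported in the interior of $Q$, with $\chi=1$ on $P$ and $\int|\nabla\chi|^2\leq C\ell(P)^{d-2}$. Hence $D(Q,t+C)\geq1$.

By Lemma \ref{count}(2), at most $Ce^{qt}/j$ cubes have a member of $\mathcal S$ lying $j$ or more orders below them. Fix $j$ so that this is at most $c_1e^{qt}/2$, and remove these cubes from $\mathcal S$. Every remaining cube contains a minimal remaining cube, and each minimal one lies in at most $j$ remaining cubes. So there are at least $c_1e^{qt}/(2j)$ minimal ones. They are non-overlapping, and \eqref{bracket} gives the lower bound.
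\end{proof}

Next we replace the counting function by a sum of terms, each of which involves only boundedly many generations of cubes. Put
\[
\En^*_i(Q):=\max_{l\leq i}\,(1+l)^4M_l(Q).
\]
Define $D_j(A,t)$ like $D(A,t)$, but with $\int_A(\Pi_ju)^2d\mu$ on the right of \eqref{form}. Then $D_j(A,t)\leq\#\ch_j(A)\leq C^j$. Given $\epsilon,K,j,i$, set
\begin{equation}\label{S}
S_\theta(t):=\sum_Q\sum_{A\in\ch_1(Q)}1_{\{\En_i^*(A)\leq e^{K-t}<\En^*_i(Q)\}}\,D_j(A,t+\epsilon),
\end{equation}
where $Q$ runs over all cubes defined with the parameter $\theta$. Let $S(t)$ be the integral of $S_\theta(t)$ over $\theta\in[-1,0]^{d-1}$. Its measurability will be clear from the description in Lemma \ref{local}.

\begin{lemma}\label{sandwich}
For each $\epsilon\in(0,1)$ there are $K,j,i$ such that, for all $t>K$,
\[
N_0(t-\epsilon)-2\epsilon e^{qt}\leq S(t)\leq D_0(t+2\epsilon)+\epsilon e^{qt}.
\]
\end{lemma}
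\begin{proof}
All choices below are independent of $\theta$. For $t>K$ we have $Q_0\in\mathcal K_{t-K}$ and $\#\Lambda_{t-K}\leq Ce^{q(t-K)}$. In Proposition \ref{char}(2), choose first $h$, using Lemma \ref{count}(3), and then $K>0$, so that
\[
N_0(t-\epsilon)\leq\sum_{A\in\Lambda_{t-K}}D(A,t)+\epsilon e^{qt}.
\]
For $A\in\Lambda_{t-K}$, Lemma \ref{trace} gives
\[
e^{t/2}\|u-\Pi_ju\|_{L^2(\mu|_A)}\leq\frac{C_0e^{K/2}}{1+j}\|\nabla u\|_{L^2(A)}.
\]
By the triangle inequality, we can therefore fix $j$ so large that
\[
D(A,t)\leq D_j(A,t+\epsilon)\leq D(A,t+2\epsilon),\qquad A\in\Lambda_{t-K}.
\]
With $\En^*$ in place of $\En_i^*$, the sum \eqref{S} would equal $\sum_{A\in\Lambda_{t-K}}D_j(A,t+\epsilon)$. The two indicators can differ only if $Q$ or $A$ satisfies $(1+l)^4M_l>e^{K-t}$ for some $l>i$. By Lemma \ref{count}(2), this concerns at most $Ce^{qt}/i$ pairs. Each of them contributes at most $C^j$, so the sums differ by at most $\epsilon e^{qt}$ if $i$ is large. Now use \eqref{bracket} and integrate over $\theta$.
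\end{proof}

\begin{lemma}\label{local}
Fix $\epsilon,K,j,i$ and $\varphi\in C_c(\R)$. There is $f\in C_c(\R^d)$ such that, for all large $t$,
\[
\int\varphi(s-t)e^{-qs}S(s)\,ds=\int f(x-te_d)\,dU(x).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{tree}(3), the term of $Q$ in $S_\theta(s)$ is bounded, and it vanishes unless $|s-y(Q)|$ is bounded. It involves only descendants at most $l:=\max\{i,j\}+1$ orders below $Q$. Let $r$ be a large integer, depending on $l$. By Lemma \ref{tree}(1), the cubes with $|\sigma_k|\leq r$ for some $k$ have bounded order, so they do not contribute when $t$ is large.

Every $\sigma\in\Phi^*$ with all $|\sigma_k|>r$ factors uniquely as $\sigma=\alpha\sigma'\iota$. Here each $\alpha_k$ has length $r$, each $\iota_k$ is a single letter, and $\sigma'\in\Phi^*$ is arbitrary. Write $z=z(\sigma)$. Then $\sigma$ is a cube $Q$ if and only if
\begin{equation}\label{member}
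\theta_k\leq z_k<\theta_k+z_k(\iota_k),\qquad k<d.
\end{equation}
Let $n$ be its order. A descendant $P$ of order $n'\leq n+l$ is described by the words $\eta_k:=\pi_k(\omega_{L_k(n)+1}\cdots\omega_{L_k(n')})$. By \eqref{stop}, these words are characterized by three conditions:
\begin{enumerate}
\item[(a)] $|\eta_d|=n'-n$;
\item[(b)] for $k\geq2$, $\pi_{k-1}\eta_k$ is a prefix of $\alpha_{k-1}$;
\item[(c)] for $k<d$, we have $z_k+\log(a_{\eta_{k+1},k+1}/a_{\eta_k,k})\geq\theta_k$, and no proper prefix of $\eta_k$ has this property.
\end{enumerate}
Indeed, \eqref{member} and (c) force $|\eta_k|\leq C|\eta_{k+1}|$. So all $\eta_k$ have length at most $r$ if $r$ is large, and for $k\geq2$ the positions of $\eta_k$ lie within those of $\alpha_{k-1}$.

Relative to the $k$th side of $Q$, the $k$th side of $P$ is the image of $[0,1]$ under the $k$th coordinate of the map coded by $\eta_k$. Moreover,
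\[
\frac{\ell(P)}{\ell(Q)}=a_{\eta_d,d},\qquad\frac{\mu(P)}{\mu(Q)}=p_{\eta_1}\prod_{k=2}^d\frac{p_{\eta_k}}{p_{\pi_{k-1}\eta_k}}.
\]
Translate $Q$ and dilate it by $1/\ell(Q)$. Its shape is determined by $z$. The parameter $e^s$ and the mass of $Q$ enter \eqref{form} only through $e^s\mu(Q)\ell(Q)^{2-d}=e^{s-y(\sigma)}$. Hence the term of $\sigma$ in $S_\theta(s)$ has the form
\[
g_{\alpha,\iota}\big(\theta,z(\sigma),s-y(\sigma)\big).
\]
The same recipe defines $g_{\alpha,\iota}(\theta,z,s)$ for all $z$ satisfying \eqref{member}; we set it equal to zero for other $z$. This function is bounded and has bounded support.

Fix $z^0\in\R^{d-1}$. For almost every $\theta$, none of the finitely many inequalities in \eqref{member} and (c) is an equality at $z^0$. For such $\theta$, the admissible words $\eta_k$ are the same for all $z$ near $z^0$. Varying $z$ then merely stretches the axes by factors close to $1$. This changes the Dirichlet integrals by factors close to $1$, and preserves the means $u_P$ and the ratios $\En(P)/\En(Q)$. Thus $g_{\alpha,\iota}(\theta,z,s)\to g_{\alpha,\iota}(\theta,z^0,s)$ as $z\to z^0$, for all but finitely many $s$. By dominated convergence,
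\[
\widetilde g_{\alpha,\iota}(z,y):=e^{-\beta^*\cdot z}\int_{[-1,0]^{d-1}}\int_\R\varphi(s+y)e^{-qs}g_{\alpha,\iota}(\theta,z,s)\,ds\,d\theta
\]
belongs to $C_c(\R^d)$. By \eqref{w}, the word $\sigma$ contributes $w(\sigma)\,\widetilde g_{\alpha,\iota}(v(\sigma)-te_d)$ to the integral in the lemma. Summing over $\sigma'$, we see that
\[
f(x):=\sum_{\alpha,\iota}w(\alpha\iota)\,\widetilde g_{\alpha,\iota}\big(x+v(\alpha\iota)\big)
\]
has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The existence and uniqueness of $q$ is Lemma \ref{root}. Part (1) follows from Lemma \ref{order} and \eqref{bracket}.

Put $n(s):=e^{-qs}N^B(e^s)$. This function is bounded on $[0,\infty)$, uniformly in $\Omega$ and $B$. By Lemma \ref{sandwich} and \eqref{bracket}, for $s>K$,
\[
e^{-q\epsilon}n(s-\epsilon)-2\epsilon\leq e^{-qs}S(s)\leq e^{2q\epsilon}n(s+2\epsilon)+\epsilon.
\]
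Let $\varphi\in C_c^1(\R)$ be non-negative. Integrating against $\varphi(s-t)$ gives
\[
\limsup_{t\to\infty}\Big|\int\varphi(s-t)\big(n(s)-e^{-qs}S(s)\big)ds\Big|\leq C_\varphi\,\epsilon.
\]
By Lemma \ref{local} and Proposition \ref{renewal}, $\int\varphi(s-t)e^{-qs}S(s)\,ds$ differs by $o(1)$ from a function in $AP(\mathcal F)$, which does not depend on $\Omega$ or $B$.

With $\psi(s):=\exp((q+1)s-e^s)$, we have
\[
Z(t):=e^{-qt}\sum_k\exp(-e^{-t}\lambda_k^B)=\int_\R\psi(s-t)\,n(s)\,ds.
\]
The range $s\leq0$ contributes $o(1)$. Approximate $\psi$ in $L^1(\R)$ by functions $\varphi$ as above, and then take $\epsilon$ small. For each $\delta>0$ we obtain $W_\delta\in AP(\mathcal F)$, independent of $\Omega$ and $B$, with
\[
\limsup_{t\to\infty}|Z(t)-W_\delta(t)|\leq\delta.
\]
An almost periodic function $g$ satisfies $\sup_\R|g|=\limsup_{t\to\infty}|g(t)|$. Hence $\|W_\delta-W_{\delta'}\|_\infty\leq\delta+\delta'$. So $W_\delta$ converges uniformly, as $\delta\to0$, to some $W\in AP(\mathcal F)$, and $Z=W+o(1)$. By part (1), $\inf W=\liminf_{t\to\infty}Z(t)>0$. This proves (2).

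If $\mathcal F=\{0\}$, then $W$ is constant. Karamata's Tauberian theorem \cite[Chapter XIII]{Fe} now gives (3).
\end{proof}

\subsection{Proof of Proposition \ref{main2}}
(1) Under \eqref{F}, Lemma \ref{trace} for $Q=Q_0$ shows that the embeddings are norm limits of operators of finite rank.

For the converse, put $m_n:=\max_{\sigma\in\Psi_n}\En(\sigma)$. We use almost multiplicativity as in \cite[Section 3]{Z}. Every $\sigma\in\Psi_{n+l}$ factors as $\sigma'\eta$, with $\sigma'\in\Psi_n$, $|\eta_d|=l$ and $|z(\eta)|\leq C$. By Lemma \ref{prefix}, $\eta$ differs from an element of $\Psi_l$ by boundedly many final letters. Hence
\[
m_{n+l}\leq Cm_nm_l.
\]
If $m_n\to0$, the decay is therefore exponential, and $\En(Q)\leq C\ell(Q)^\gamma$ for some $\gamma>0$. A ball of radius $r<1$ meets boundedly many of the maximal cubes with $\ell(Q)\leq r$, so \eqref{F} follows. For $d=2$ this is always the case, since $m_n\leq(\max_{i\in G}p_i)^n$.

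If $m_n\not\to0$, there are cubes $Q$ with $\ell(Q)\to0$ and $\En(Q)\geq c$. Take $x_Q\in Q$, and a function $\chi\in C_c^\infty(\R^d)$ equal to $1$ on a sufficiently large ball about $0$. The functions
\[
\ell(Q)^{1-d/2}\chi\big((x-x_Q)/\ell(Q)\big)
\]
tend weakly to zero in $H_0^1(\Omega)$, while their squared norms in $L^2(\mu)$ are at least $c$. So neither embedding is compact.

(2) Regard $z_1,\ldots,z_{d-1}$ and $y=y_p$ as functions on the finite set $\bigcup_kG_k$, and let $\mathcal Z$ be the span of the $z_k$. If $\mathcal F\neq\{0\}$, then $y_p\in\mathcal Z+\R\mathbf n$ for some integer-valued function $\mathbf n$. There are countably many $\mathbf n$, and $p\mapsto y_p$ is real analytic on the open simplex. So it suffices to show that no space $\mathcal Z+\R\mathbf n$ contains all the $y_p$.

Suppose that one does. For $j\in G_1$, let $\chi_j$ be the indicator of the letters projecting to $j$. Take $p_i$ proportional to $\delta^{\chi_j(i)}$ and let $\delta\to0$. Then $y_p/\log(1/\delta)\to\chi_j$, so $\chi_j\in\mathcal Z+\R\mathbf n$. Since $\#G_1\geq2$, some non-trivial combination of the $\chi_j$ lies in $\mathcal Z$. Write it as $\sum_{m\leq k}\zeta_mz_m$ with $\zeta_k\neq0$. Its values at $j\in G_{k+1}$ and at $\pi_kj$ differ by $\zeta_k\log a_{j,k+1}\neq0$. But every combination of the $\chi_j$ takes the same value at these two letters, a contradiction.

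(3) Let $J>12$ be an integer, and put $m:=J^2$ and $n:=J(J+1)$. These bases are multiplicatively independent. Give equal weights to the maps
\[
(x_1,x_2)\mapsto\Big(\frac{x_1}m+\frac\alpha J,\ \frac{x_2}n+\frac{\alpha'}J\Big),\qquad0\leq\alpha,\alpha'<J.
\]
Then $\mu=\nu_1\times\nu_2$ is a product of two Cantor measures.

An interval $I$ with $m^{-k-1}<|I|\leq m^{-k}$ meets at most $2+Jm^k|I|$ basic intervals of $\nu_1$ of level $k+1$. Hence
\[
\nu_1(I)\leq J^{-k}\big(2/J+m^k|I|\big)\leq3|I|^{1/2}.
\]
The proof of Lemma \ref{trace}, with dyadic squares in place of approximate cubes, now gives
\begin{equation}\label{abs}
\int|u-u_{Q_0}|^2d\mu\leq C_1\int_{Q_0}|\nabla u|^2,
\end{equation}
where $C_1$ does not depend on $J$.

There are infinitely many pairs $(k,l)$ with $1/2\leq m^k/n^l\leq2$. For such a pair, put $r:=m^{-k}$ and $R:=J^{k+l}$. The carpet is covered by $R$ disjoint rectangles of size $m^{-k}\times n^{-l}$, each carrying an affine copy of $\mu$ of mass $1/R$. If $u$ has mean zero on each of them, then \eqref{abs} gives $\int u^2d\mu\leq2C_1R^{-1}\int_{Q_0}|\nabla u|^2$. So $N^B(R/(2C_1))\leq R$, and
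\[
\liminf_{\lambda\to\infty}N^B(\lambda)/\lambda\leq2C_1.
\]

On the other hand, the lower left corners of the rectangles are at least $Jr/2$ apart, and each rectangle lies within distance $3r$ of its corner. About each corner, take the radial function which equals $1$ up to radius $3r$, is harmonic up to radius $Jr/4$, and vanishes beyond. Its Dirichlet integral is $2\pi/\log(J/12)$. For large $k$, these $R$ functions have non-overlapping supports in $\Omega$. So $N^B(7R/\log(J/12))\geq R$, and
\[
\limsup_{\lambda\to\infty}N^B(\lambda)/\lambda\geq\tfrac17\log(J/12).
\]
For large $J$ this exceeds $2C_1$, and the proof is complete. \qed

\end{document}
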